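\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}

\title[Sharp spectral radius bounds]{Sharp bounds for the spectral radius of random matrices with an arbitrary variance profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an $n\times n$ matrix $A$ with independent centered sub-Gaussian entries and variance profile $S$. Let $\sigma^2$ be the largest row sum and $\sigma_*^2$ the largest entry of $S$. We prove (1) that $\rho(A)\le\sigma+O(\sigma_*\sqrt{\log n})$ with a Gaussian tail, with no symmetry of the entries and no flatness of $S$; (2) a non-asymptotic large deviation bound with the exact Ginibre rate for Gaussian entries; (3) that $\rho(A)$ exceeds $\sqrt{\rho(S)}$ by at most $O(\sigma\log\log n/\log(\sigma/\sigma_*))$ for every profile with $\sigma_*\sqrt{\log n}\le\sigma$; and (4) under a small ball condition, that $\rho(A)\ge\sqrt{\rho(S)}-o(\sigma)$ whenever $\sigma_*=o(\sigma)$, regardless of the dimension. The errors in (1) and (3) have the optimal order, and the small ball condition in (4) cannot be dropped. As a consequence, for Gaussian entries and $\sigma=1$, the sharp condition for $\rho(A)-\sqrt{\rho(S)}\to0$ is $\sigma_*\ll(\log n)^{-1/2}$ among symmetric or stochastic profiles, and $\log(1/\sigma_*)\gg\log\log n$ among all profiles.
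\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A=(a_{ij})$ is an $n\times n$ matrix, $n\ge3$, whose entries are independent centered real or complex random variables. Its variance profile is $S=(s_{ij})=(\E|a_{ij}|^2)\neq0$. Writing $\rho(\cdot)$ for the spectral radius, we set
$$
\sigma^2:=\max_i\sum_js_{ij},\qquad \sigma_*^2:=\max_{i,j}s_{ij},\qquad \varrho:=\sqrt{\rho(S)}\le\sigma .
$$
We determine how far $\rho(A)$ can exceed $\sigma$ and $\varrho$, and when it is asymptotic to $\varrho$. Such questions go back to May's stability criterion for large ecosystems \cite{May}, where realistic interaction matrices are both sparse and inhomogeneous.

For i.i.d.\ entries of variance $1/n$, the bound $\rho(A)\le1+o(1)$ is due to Geman \cite{Geman} and Bai and Yin \cite{BaiYin}, and a second moment suffices \cite{BCG}; see also \cite{MR}. For complex Gaussian entries $\rho(A)-1$ is asymptotic to $\sqrt{\log n/(4n)}$ \cite{Rider}, and this behavior is universal \cite{CEX}. Sparse matrices with fairly flat variances were treated in \cite{BBK}. When all $s_{ij}$ have order $1/n$, Alt, Erd\H{o}s and Kr\"uger \cite{AEK} proved that $\rho(A)$ is close to $\varrho$. Hachem and Louvaris \cite{HL} extended the upper bound under a second moment and a determinant condition on $S$. That condition forces $\operatorname{Tr}S^k=O(1)$, so it excludes band matrices of width $o(n)$.

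The closest work to ours is that of Han \cite{Han}, who assumes no flatness. Suppose that the row and column sums of $S$ are at most $1$ and that the entries are symmetric and sub-Gaussian (rotation invariant, if complex). For $\sigma_*\sqrt{\log n}\le1$, the main result \cite[Theorem 1.1]{Han} gives, after optimizing its free parameter,
\begin{equation}\label{hanbound}
\E\rho(A)\le1+C\big(\sigma_*\sqrt{\log n}\big)^{2/3}.
\end{equation}
That paper leaves open the problem of lower bounds, and doubts that an upper bound by $\varrho$ can be proved for unstructured $S$. More recently, Han \cite{HanLD} found the large deviation rate of $\rho(A)$ for classes of i.i.d.\ matrices, and Han and Song \cite{HS} proved the circular law for all doubly stochastic profiles with $\sigma_*\to0$, under a small ball condition.

Our results fall into four groups.
\begin{enumerate}
\item Theorems \ref{rowsum} and \ref{general} replace the exponent $2/3$ in \eqref{hanbound} by the optimal exponent $1$ and give a Gaussian tail. They need neither symmetric entries nor control of the column sums.
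\item Theorem \ref{gaussian} gives the exact exponential rate for Gaussian entries.
\item Theorem \ref{perron} bounds $\rho(A)$ by $\varrho$ for every profile, with the optimal error.
\item Theorem \ref{lower} is a matching lower bound for every profile.
\end{enumerate}

\subsection{Upper bound at the optimal scale}
For $K\ge1$ we say that the entries are \emph{$K$-sub-Gaussian} if
$$
\E|a_{ij}|^{2m}\le(2m-1)!!\,K^{2m-2}s_{ij}^m\qquad\text{for all }i,j\text{ and }m\ge1 .
$$
Up to the value of the constant, this is the moment condition in \cite[Theorem 1.1]{Han}. Outside Section \ref{seclower}, the letters $C,c$ denote positive universal constants.

\begin{theorem}\label{rowsum}(Upper bound via row sums)
If the entries are $K$-sub-Gaussian, then for all $t\ge0$,
$$
\PP\big(\rho(A)\ge\sigma+tK\sigma_*\big)\le2ne^{-ct^2},\qquad\text{and}\qquad \E\rho(A)\le\sigma+CK\sigma_*\sqrt{\log n}.
$$
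\end{theorem}

The order $\sigma_*\sqrt{\log n}$ is attained by the Ginibre ensemble \cite{Rider}, and at the sparse end by Example \ref{exblocks}. We deduce the theorem from a more flexible one.

\begin{Definition}\label{admissible}(Entrywise control)
A pair $(r,\tau)$ of positive numbers is \emph{admissible} for $A$ if, for all $i,j$ and all $k,m\ge1$,
$$
[S^k]_{ij}\le\tau^2r^{2k-2},\qquad \E|a_{ij}|^{2m}\le(2m-1)!!\,s_{ij}\,\tau^{2m-2}.
$$
\end{Definition}

\begin{theorem}\label{general}(Sub-Gaussian deviations)
If $(r,\tau)$ is admissible, then for all $t\ge0$,
$$
\PP\big(\rho(A)\ge r+t\tau\big)\le2ne^{-ct^2},\qquad\text{and}\qquad\E(\rho(A)-r)_+\le C\tau\sqrt{\log n}.
$$
\end{theorem}

Since $[S^k]_{ij}\le\sigma_*^2\sum_l[S^{k-1}]_{il}$, the pair $(\sigma,K\sigma_*)$ is admissible for $K$-sub-Gaussian entries. This gives Theorem \ref{rowsum}. The same inequality covers two further cases.

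First, if $|a_{ij}|\le\tau$ almost surely for all $i,j$, then $(\sigma,\tau)$ is admissible. This includes centered adjacency matrices of inhomogeneous random digraphs, without the flatness assumed in \cite{BBK}.

Second, suppose that the entries are $K$-sub-Gaussian and that $\sum_j[S^k]_{ij}\le Lr^{2k}$ for all $i$ and $k\ge0$, as in the long-time control of \cite{Han}. Then $(r,K\sqrt L\sigma_*)$ is admissible. If all $s_{ij}$ have order $1/n$, this holds with $r=\varrho$ and $L=O(1)$, because the Perron vector has comparable coordinates. For sub-Gaussian entries we thus improve the tail $e^{-ct}$ of \cite[Theorems 1.6 and 1.7]{Han} to $e^{-ct^2}$.

\subsection{Large deviations with the exact rate}

\begin{theorem}\label{gaussian}(The Ginibre rate)
Assume one of the following:
\begin{itemize}
\item $\beta=1$: the entries are symmetrically distributed and $1$-sub-Gaussian;
\item $\beta=2$: the entries are rotation invariant and $\E|a_{ij}|^{2m}\le m!\,s_{ij}^m$ for all $m$.
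\end{itemize}
Then for all integers $p\ge1$ and all $y\ge1$,
\begin{align}
\E\operatorname{Tr}A^p(A^*)^p&\le n\prod_{t=1}^p\Big(\sigma^2+\frac{2t}{\beta}\sigma_*^2\Big),\label{gaussmoment}\\
\PP\big(\rho(A)\ge y\sigma\big)&\le ny^2\exp\Big(-\frac{\beta\sigma^2}{2\sigma_*^2}\big(y^2-1-2\log y\big)\Big).\label{gausstail}
\end{align}
\end{theorem}

This covers real and complex Gaussian entries and random signs. For i.i.d.\ entries (real ones if $\beta=1$) the exponent is the exact large deviation rate, by \cite{HanLD}. The theorem shows that no profile does worse at speed $\sigma^2/\sigma_*^2$. It may be viewed as a non-Hermitian counterpart of the extremal bounds in \cite{BrvH}. By comparison, \cite[Theorem 1.10]{Han} treats doubly stochastic Gaussian matrices, has an exponent of order $(y-1)^3/\sigma_*^2$ near $y=1$, and requires $y-1\gtrsim\sigma_*^{1/3}\sqrt{\log n}$.

\subsection{Upper bound via the spectral radius of the profile}

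\begin{theorem}\label{perron}(Arbitrary profiles)
Let the entries be $K$-sub-Gaussian. For every $\theta\in(0,1)$,
\begin{equation}\label{interp}
\E\big(\rho(A)-\varrho^{1-\theta}\sigma^\theta\big)_+\le CK\varrho^{1-\theta}\sigma_*^\theta\sqrt{\log n}.
\end{equation}
If $\sigma_*\sqrt{\log n}\le\sigma$, then
\begin{equation}\label{loglog}
\E(\rho(A)-\varrho)_+\le CK\sigma\,\frac{\log\log n}{\log(\sigma/\sigma_*)}.
\end{equation}
If in addition $S$ is a symmetric matrix, then
\begin{equation}\label{symm}
\E(\rho(A)-\varrho)_+\le CK\sqrt{\sigma\sigma_*}\,(\log n)^{1/4}.
\end{equation}
\end{theorem}

Although \eqref{loglog} decays slowly, both \eqref{loglog} and \eqref{symm} are attained up to constants throughout the range $\log n\le\sigma^2/\sigma_*^2\le\sqrt n$; see Proposition \ref{bottleneck}. The obstruction is a bottleneck, that is, a single vertex through which all cycles of a component must pass.

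\subsection{Lower bound and convergence}
For the lower bound we assume that, for some $M,\alpha>0$,
\begin{equation}\label{smallball}
\PP\big(|a_{ij}-w|\le u\sqrt{s_{ij}}\big)\le Mu^\alpha\qquad\text{whenever }w\in\mathbb C,\ u>0,\ s_{ij}>0 .
\end{equation}
This holds if the normalized entries have uniformly bounded densities on $\mathbb R$ or on $\mathbb C$.

\begin{theorem}\label{lower}(Dimension-free lower bound)
For all $\epsilon,K,M,\alpha>0$ there is $\delta>0$ with the following property. If the entries are $K$-sub-Gaussian and satisfy \eqref{smallball}, and $\sigma_*\le\delta\sigma$, then
$$
\PP\big(\rho(A)\le\varrho-\epsilon\sigma\big)\le\epsilon .
$$
\end{theorem}

This addresses the lower bound questions raised in \cite{Han} and \cite{HL}. Nilpotent profiles show that $\varrho$ cannot be replaced by $\sigma$. Example \ref{exsigns} shows that the theorem is false for random signs, so \eqref{smallball} cannot be omitted. For doubly stochastic $S$ the conclusion already follows from the circular law in \cite{HS}. For general $S$ it cannot be read from the empirical spectral measure, since $\rho(S)$ may be carried by $o(n)$ indices.

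\begin{corollary}\label{convergence}(Convergence of the spectral radius)
Let $n\to\infty$ and $\sigma=1$. Let the entries be $K$-sub-Gaussian and satisfy \eqref{smallball}, with $K,M,\alpha$ fixed. Then $\rho(A)-\sqrt{\rho(S)}\to0$ in probability in each of the following cases:
\begin{enumerate}
\item $\sigma_*\sqrt{\log n}\to0$, and $S$ is symmetric or has constant row sums;
\item $\log(1/\sigma_*)/\log\log n\to\infty$, and $S$ is arbitrary.
\end{enumerate}
\end{corollary}

This is immediate from Theorems \ref{rowsum}, \ref{perron} and \ref{lower}. Both conditions on $\sigma_*$ are sharp, by Example \ref{exblocks} and Proposition \ref{bottleneck}.

\subsection{Methods and further discussion}
As in \cite{Geman,BaiYin,Han}, the upper bounds start from $\rho(A)^{2p}\le\operatorname{Tr}A^p(A^*)^p$, and we group walks by shape as in \cite{BvH}. Instead of encoding pairs of walks, we count them exactly by the BEST theorem \cite{BEST}. The resulting formula is almost log-convex in the edge multiplicities, which lets us remove odd multiplicities. To pass from $\sigma$ to $\varrho$ we use a diagonal similarity and H\"older's inequality, in the spirit of Kingman's convexity theorem \cite{Kingman}.

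For the lower bound we argue by contradiction. If $\det(1-\zeta A)$ has no zeros in a disk, then changing one or two rows hardly changes it there. This adapts the principle, developed by Regts \cite{Regts} for spin systems, that absence of zeros implies locality through normal families. Combining tightness with convergence of Taylor coefficients follows \cite{BCG}, and small ball estimates for one row of the determinant are also used in \cite{HS}. The stability yields an approximate supersolution for $S$. We test it against a stationary Markov chain, as in the Donsker--Varadhan formula \cite{DV}.

We obtain no rate in Theorem \ref{lower}, and we do not decide whether \eqref{smallball} is needed for doubly stochastic profiles with $\sigma_*\sqrt{\log n}\to0$. The sub-exponential and heavy-tailed results of \cite{Han,HL} are not covered by our theorems.

\section{Moment expansion via Eulerian circuits}

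The goal of this section is the following estimate.

\begin{Proposition}\label{moment}
Let $(r,\tau)$ be admissible with $\tau\le r$, and put $C_0=220$. For all $i,j$ and $p\ge1$,
$$
\E\big|[A^p]_{ij}\big|^2\le3r^{2p}\big(e^{C_0p^2\tau^2/r^2}-1\big).
$$
\end{Proposition}

\subsection{Counting walks with given edge multiplicities}
Fix $i,j\in[n]$. An edge is an ordered pair $e\in[n]^2$; loops are allowed. For $q\in\{1,2\}$, a \emph{$q$-flow} is a nonzero map $k:[n]^2\to\mathbb Z_{\ge0}$ such that for every $v$,
$$
\ell_v(k):=\sum_uk_{vu}+q\one_{v=j}=\sum_uk_{uv}+q\one_{v=i}.
$$
Write $|k|=\sum_ek_e$, $E(k)=\{e:k_e>0\}$ and $V(k)=\{v:\ell_v(k)>0\}$. Let $N_q(k)$ be the number of ordered $q$-tuples of walks from $i$ to $j$, of any lengths $\ge0$, that together use each edge $e$ exactly $k_e$ times. Put
$$
\mathcal T(k)=\sum_T\prod_{e\in T}k_e,
$$
where $T$ runs over the spanning trees of $V(k)$ oriented towards $j$.

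The multiplicities of a walk $w=(w_0,\dots,w_p)$ from $i$ to $j$ form a $1$-flow, and we use the same notation for the walk and its flow. Thus $\ell_v(w)$ is the number of times $t\in\{0,\dots,p\}$ with $w_t=v$. We set $(-1)!!=1$.

\begin{lemma}\label{best}
For every $q$-flow $k$,
\begin{equation}\label{bestformula}
N_q(k)=\mathcal T(k)\,\frac{\prod_{v\in V(k)}(\ell_v(k)-1)!}{\prod_ek_e!}.
\end{equation}
Consequently, for every $1$-flow $m$,
\begin{align}
N_2(2m)\prod_e(2m_e-1)!!&=N_1(m)\prod_v(2\ell_v(m)-1)!!,\label{realid}\\
N_1(m)\prod_em_e!&\le\prod_v\ell_v(m)!.\label{complexid}
\end{align}
\end{lemma}

\begin{proof}
The BEST theorem \cite{BEST} concerns a directed multigraph with distinguishable edges in which each vertex $v$ has in-degree and out-degree $d_v\ge1$. It states that the number of Eulerian circuits, up to rotation, equals $\prod_v(d_v-1)!$ times the number of spanning trees oriented towards any fixed vertex.

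Apply it on $V(k)$, with $k_e$ copies of each edge $e$ and $q$ numbered extra edges from $j$ to $i$. The degrees are $\ell_v(k)$. The extra edges leave $j$, so they lie in no tree oriented towards $j$. Cutting a circuit at the extra edges shows that there are $N_q(k)\prod_ek_e!$ circuits. This proves \eqref{bestformula}.

For \eqref{realid}, write $V=V(m)$ and $\ell_v=\ell_v(m)$. Then $\ell_v(2m)=2\ell_v$ and $\mathcal T(2m)=2^{|V|-1}\mathcal T(m)$. Substitute
$$
(2m_e)!=2^{m_e}m_e!\,(2m_e-1)!!,\qquad(2\ell_v-1)!=2^{\ell_v-1}(\ell_v-1)!\,(2\ell_v-1)!!
$$
into \eqref{bestformula}. The powers of $2$ cancel because $\sum_{v\in V}(\ell_v-1)=|m|+1-|V|$. Finally, a tree selects one outgoing edge at each $v\ne j$, so $\mathcal T(m)\le\prod_{v\in V}\ell_v$. This gives \eqref{complexid}.
\end{proof}

\subsection{Summing over a single walk}
For a $1$-flow $m$ put $x(m)=|m|+1-|V(m)|$. For a walk, this is the number of steps that arrive at a previously visited vertex. For a $2$-flow $k$ put
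$$
\mathcal W(k)=N_2(k)\prod_e\E|a_e|^{k_e}.
$$

\begin{lemma}\label{even}
Let $(r,\tau)$ be admissible and $y:=\tau^2/r^2\le1$. For every $p\ge1$,
$$
Z_p:=\sum_{1\text{-flows }m,\ |m|=p}18^{x(m)}\,\mathcal W(2m)\le r^{2p}\big(e^{55p^2y}-1\big).
$$
\end{lemma}

\begin{proof}
By the moment condition in Definition \ref{admissible} and by \eqref{realid},
\begin{equation}\label{walksum}
Z_p\le\sum_w18^{x(w)}\prod_v(2\ell_v(w)-1)!!\cdot\tau^{2(p-|E(w)|)}\prod_{e\in E(w)}s_e ,
\end{equation}
where $w$ runs over the walks of length $p$ from $i$ to $j$. The \emph{shape} of $w$ is the partition of $\{0,\dots,p\}$ into the level sets of $t\mapsto w_t$. It determines $x(w)$, and its block sizes are the nonzero $\ell_v(w)$.

\textbf{Summing over the walks of one shape.}
A shape defines a directed graph $(V,E)$ without multiple edges. Its vertices are the blocks, and its edges join the block of $t-1$ to the block of $t$. We build this graph in stages, starting with the blocks of $0$ and $p$ and no edges.

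If some edge is missing, take the first missing edge along the walk. Its tail is already present. Continue from its head along a shortest directed path to the present vertices. Such a path exists, because every vertex leads to the block of $p$. We obtain an \emph{ear}: a directed path of new edges whose endpoints are present (and possibly equal), and whose interior vertices are new and distinct. Add the ear and repeat. Each ear adds one more edge than vertices, so there are $|E|-|V|+|\{i,j\}|$ ears.

Now sum over the labels in $[n]$ of the interior vertices, from the last ear to the first, dropping the requirement that the labels be distinct. An ear of length $k$ contributes an entry of $S^k$, which is at most $yr^{2k}$. Hence the sum over the walks of this shape satisfies
$$
\sum_w\tau^{2(p-|E|)}\prod_{e\in E(w)}s_e\le r^{2p}y^{p-|V|+|\{i,j\}|}\le r^{2p}y^{\max(x,1)}.
$$
Indeed, the middle exponent is $x+1$ if $i\ne j$, and it is $x\ge1$ if $i=j$.

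\textbf{Summing over shapes.}
Give a partition the weight $(18y)^x\prod(2\ell-1)!!$, the product being over its block sizes $\ell$. Insert the times $1,\dots,p$ in order. Time $t$ either opens a block, which leaves the weight unchanged, or joins a block of size $\ell$, which multiplies it by $18y(2\ell+1)\le54y\ell$. The existing block sizes add up to $t$. So the total weight is at most $\prod_{t=1}^p(1+54ty)\le e^{54p^2y}$.

Exactly one partition has $x=0$, and its weight is $1$. Thus \eqref{walksum} is at most $r^{2p}(y+e^{54p^2y}-1)$, and the lemma follows.
\end{proof}

\subsection{Removing odd multiplicities}

\begin{proof}[Proof of Proposition \ref{moment}]
Expand $|[A^p]_{ij}|^2$ over pairs of walks. Since the entries are independent and centered,
$$
\E\big|[A^p]_{ij}\big|^2\le\sum_{k\in\mathcal K}\mathcal W(k),
$$
where $\mathcal K$ is the set of $2$-flows with $|k|=2p$, $N_2(k)>0$, and $k_e\ne1$ for all $e$. Fix $k\in\mathcal K$, write $V=V(k)$ and $E=E(k)$, and let $o$ be the number of edges with $k_e$ odd.

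\textbf{Step 1: splitting the flow.}
At each vertex the difference between outflow and inflow is even. So the odd edges, with their directions forgotten, form a multigraph with even degrees. Decompose it into cycles (a loop is a cycle) and orient each cycle. On an odd edge put $\eta_e=1$ if this orientation agrees with $e$, and $\eta_e=-1$ otherwise. Put $\eta_e=0$ on the other edges.

Then $\eta$ is a circulation: its inflow equals its outflow at every vertex. Therefore $m^\pm=(k\pm\eta)/2$ are $1$-flows. Odd edges have $k_e\ge3$, so both flows have edge set $E$ and vertex set $V$. Moreover $|m^\pm|=p\pm\Delta$ with $|\Delta|\le o/2$.

Since $(V,E)$ is connected, both terms in
\begin{equation}\label{excess}
x(m^\pm)=\sum_{e\in E}(m_e^\pm-1)+\big(|E|-|V|+1\big)
\end{equation}
are nonnegative. In particular $o\le\sum_{e\in E}(k_e-2)\le x(m^+)+x(m^-)$.

\textbf{Step 2: comparing the weights.}
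The flow $k$ is the midpoint of $2m^+$ and $2m^-$. The factors $(\ell_v(k)-1)!$ and $\E|a_e|^{k_e}$ are log-convex in $k$. On an odd edge we have $k_e\le\frac32(k_e\pm1)$ and $(k_e+1)!(k_e-1)!\le\frac43(k_e!)^2$. The first of these gives $\mathcal T(k)\le(3/2)^o\,\mathcal T(2m^\pm)$. By \eqref{bestformula},
$$
\mathcal W(k)\le3^{o/2}\sqrt{\mathcal W(2m^+)\mathcal W(2m^-)}.
$$
Define $F(m)=6^{x(m)}\,2^{-||m|-p|}\,r^{2(p-|m|)}\,\mathcal W(2m)$. The bounds on $\Delta$ and $o$ from Step 1 give
$$
\mathcal W(k)\le\sqrt{F(m^+)F(m^-)}\le\tfrac12\big(F(m^+)+F(m^-)\big).
$$

\textbf{Step 3: counting preimages.}
Suppose that $m^+=m$ is given. Then $k-2m$ is a circulation on $E(m)$ with values in $\{0,\pm1\}$. A circulation is determined by its values outside a spanning tree, so by \eqref{excess} there are at most $3^{x(m)}$ choices of $k$. The same holds for $m^-$. Hence, by Lemma \ref{even},
$$
\sum_{k\in\mathcal K}\mathcal W(k)\le\sum_{q=1}^{2p}2^{-|q-p|}r^{2(p-q)}Z_q\le3r^{2p}\big(e^{220p^2\tau^2/r^2}-1\big).\qedhere
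$$
\end{proof}

\section{Upper bounds for the spectral radius}

\subsection{Sub-Gaussian deviations}

\begin{proof}[Proof of Theorem \ref{general}]
For $t<8C_0$ the tail bound is trivial if $c$ is small enough. Otherwise put $u=t/2$ and $R=r+u\tau$. The pair $(R,\tau)$ is admissible, and $\tau\le u\tau\le R$. Choose $p=\lceil uR/(4C_0\tau)\rceil$, so that $v:=p\tau/R$ lies in $[u/(4C_0),u/(2C_0)]$.

We use $\rho(A)^{2p}\le\sum_{i,j}|[A^p]_{ij}|^2$ and $\log(1+s)\ge s/2$ on $[0,1]$. Markov's inequality and Proposition \ref{moment} give
$$
\PP(\rho(A)\ge R+u\tau)\le3n^2e^{C_0v^2}(1+u\tau/R)^{-2p}\le3n^2e^{C_0v^2-uv}\le3n^2e^{-u^2/(8C_0)}.
$$
A probability is at most its square root, so the tail bound follows. Integrating $\min(1,2ne^{-ct^2})$ over $t$ gives the bound on the expectation.
\end{proof}

\subsection{The exact rate}

\begin{proof}[Proof of Theorem \ref{gaussian}]
Expand $\E|[A^p]_{ij}|^2$ over pairs of walks. For $\beta=1$, only pairs with even total multiplicities $2m$ contribute. There are at most $N_2(2m)$ of them, and each contributes at most $\prod_e(2m_e-1)!!\,s_e^{m_e}$ in modulus. For $\beta=2$, the two walks must have the same flow $m$. There are $N_1(m)^2$ such pairs, and each contributes at most $\prod_em_e!\,s_e^{m_e}$.

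Put $\phi_1(\ell)=(2\ell-1)!!$ and $\phi_2(\ell)=\ell!$. By \eqref{realid} and \eqref{complexid},
$$
\sum_j\E\big|[A^p]_{ij}\big|^2\le\sum_{w_1,\dots,w_p}\ \prod_{t=1}^ps_{w_{t-1}w_t}\prod_v\phi_\beta(\ell_v(w)),\qquad w_0=i .
$$
We have $\phi_\beta(\ell+1)=(1+2\ell/\beta)\phi_\beta(\ell)$. A walk of length $t-1$ has $\sum_v\ell_v=t$, so summing over its next step multiplies its weight by
$$
\sum_vs_{w_{t-1}v}(1+2\ell_v/\beta)\le\sigma^2+2t\sigma_*^2/\beta .
$$
This proves \eqref{gaussmoment}.

Now put $\kappa=\beta\sigma^2/(2\sigma_*^2)$, $b=\kappa(y^2-1)$ and $f(t)=\log\big((1+t/\kappa)/y^2\big)$. The function $f$ is increasing and nonpositive on $[0,b]$, and the right side of \eqref{gausstail} equals $n\exp\big(\int_0^bf-f(0)\big)$. If $b<1$, this is at least $n$. If $b\ge1$, take $p=\lfloor b\rfloor$. Markov's inequality bounds the probability by $n\exp\sum_{t=1}^pf(t)$, and
$$
\sum_{t=1}^pf(t)\le\int_1^bf\le\int_0^bf-f(0).\qedhere
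$$
\end{proof}

\subsection{Arbitrary profiles}

\begin{proof}[Proof of Theorem \ref{perron}]
\textbf{A diagonal similarity.}
Let $\lambda>\rho(S)$ and $h=\sum_{k\ge0}\lambda^{-k}S^k\one$. Then $h$ is positive and $Sh\le\lambda h$. The matrix with entries $a_{ij}(h_j/h_i)^{(1-\theta)/2}$ is similar to $A$, and its entries are independent and $K$-sub-Gaussian. Their variances are
$$
s_{ij}^\theta\,(s_{ij}h_j/h_i)^{1-\theta}.
$$
Each is at most $\sigma_*^{2\theta}\lambda^{1-\theta}$. By H\"older's inequality the row sums are at most $\sigma^{2\theta}\lambda^{1-\theta}$. Apply Theorem \ref{general} and let $\lambda\downarrow\rho(S)$ to obtain \eqref{interp}.

\textbf{The choice of $\theta$.}
Put $D=\sigma/\sigma_*\in[\sqrt{\log n},\sqrt n]$ and $\theta=2\log\log n/\log D$. If $\theta\ge1$, then \eqref{loglog} follows from the bound $\E\rho(A)\le CK\sigma$ of Theorem \ref{rowsum}. If $\theta<1$, it follows from \eqref{interp}, because $\varrho^{1-\theta}\sigma^\theta\le\varrho+\theta\sigma$ and
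$$
\varrho^{1-\theta}\sigma_*^\theta\sqrt{\log n}\le\sigma D^{-\theta}\sqrt{\log n}=\sigma(\log n)^{-3/2}\le\sigma/\log D .
$$

\textbf{Symmetric profiles.}
Put $b=\sqrt{\sigma\sigma_*}(\log n)^{1/4}$ and $r=\max(\varrho,b)\le\sigma$. We have $\|S\|=\varrho^2\le r^2$ and $\|Se_i\|_2\le\sigma\sigma_*$. Hence for $k\ge2$,
$$
[S^k]_{ij}=\langle Se_i,S^{k-2}Se_j\rangle\le\sigma^2\sigma_*^2r^{2k-4}.
$$
So $(r,\tau)$ is admissible with $\tau=K\sigma\sigma_*/r\ge K\sigma_*$. Since $r-\varrho\le b$ and $\tau\sqrt{\log n}\le Kb$, Theorem \ref{general} gives \eqref{symm}.
\end{proof}

\section{The lower bound}\label{seclower}

In this section constants may depend on $K,M,\alpha$. Let $a_k$ be the $k$-th row of $A$. For $v\in\mathbb C^n$ write
$$
a_k\cdot v=\sum_la_{kl}v_l,\qquad\|v\|_k^2=\sum_ls_{kl}|v_l|^2 .
$$

\begin{lemma}\label{linear}
Let $Z=b+a_k\cdot v$ with $b,v$ deterministic, and suppose that $\omega^2:=|b|^2+\|v\|_k^2>0$. Then
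$$
\E|Z|^2=\omega^2,\qquad\E|Z|^8\le C\omega^8,\qquad\PP(|Z|\le u\omega)\le Cu^c\quad(u>0).
$$
In particular $\E\log^2(|Z|/\omega)\le C$.
\end{lemma}

\begin{proof}
The moment statements follow from independence and Rosenthal's inequality. For the small ball bound assume $\omega=1$ and $u\le1/4$, and put $h=\|v\|_k$.

If $h\le\sqrt u$, then $|b|-u\ge1/2$, and Chebyshev's inequality gives the bound $4u$. If $\sqrt{s_{kl}}|v_l|\ge u^{3/4}$ for some $l$, condition on the other entries; then \eqref{smallball} gives $Mu^{\alpha/4}$. In the remaining case, the real or the imaginary part of $Z$ has variance at least $h^2/2$, and the third absolute moments of its summands add up to at most $Cu^{3/4}h^2$. The Berry--Esseen theorem gives the bound $C(u+u^{3/4})/h\le Cu^{1/4}$.
\end{proof}

We apply the lemma conditionally, to vectors $v$ independent of $a_k$. With $b=0$ it shows that each of $|a_k\cdot v|$ and $\|v\|_k$ is at most a tight random multiple of the other.

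\subsection{Stability of the determinant}
Suppose that Theorem \ref{lower} fails for some $\epsilon$. Then there is a sequence of matrices, of arbitrary sizes, with $\sigma=1$, $\sigma_*\to0$ and $\PP(\rho(A)\le\varrho-\epsilon)>\epsilon$. Pass to a subsequence along which $\varrho\to\varrho_0\ge\epsilon$ and the law of $\rho(A)$ converges weakly on $[0,\infty]$. Choose $r\in(\varrho_0-\epsilon,\varrho_0)$ that is not an atom of the limit law, and choose $R\in(1/\varrho_0,1/r)$. Set
$$
\cE=\{\rho(A)\le r\},\qquad\text{so that eventually }\PP(\cE)\ge\epsilon .
$$
All limits below are taken along this sequence. Row indices may vary arbitrarily along it, so the limits are uniform in those indices. We say that $X\to0$ \emph{on} an event if $X$ times the indicator of that event tends to $0$ in probability.

For $I\subset[n]$, let $A^I$ be $A$ with the rows in $I$ replaced by zero, and put
$$
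D^I(\zeta)=\det(1-\zeta A^I),\qquad G^I(\zeta)=(1-\zeta A^I)^{-1}.
$$
We omit braces in superscripts, and we omit the superscript $\emptyset$. If $k\notin I$ and $J=I\cup\{k\}$, then Cramer's rule and the rank-one determinant formula give
\begin{equation}\label{ratio}
\frac1{G^I_{kk}}=\frac{D^I}{D^J}=1-\zeta\,a_k\cdot G^Je_k .
\end{equation}

\begin{lemma}\label{stability}
Let $k\ne l$. Let $A'$ be obtained from $A$ by independently resampling row $k$, and define $D',G',\cE'$ from $A'$. If $\Phi$ is one of $D^k/D$, $D^{kl}/D$ and $D'/D$, then for every $R_1<1/r$,
$$
\sup_{|\zeta|\le R_1}|\Phi(\zeta)-1|\to0\quad\text{on }\cE .
$$
Moreover $\PP(\cE\triangle\cE')\to0$.
\end{lemma}

\begin{proof}
Fix $R_1<R_2<R_3<1/r$. Let $\zeta$ be uniform on the circle of radius $R_3$, independently of the matrices. By \eqref{ratio}, $D^k/D=1/Z$ and $D'/D=Z'/Z$. Conditionally on $\zeta$ and the other rows, $Z$ and $Z'$ are forms as in Lemma \ref{linear} with the same $\omega\ge1$. The ratio $D^{kl}/D^k$ is also the reciprocal of a form with $\omega\ge1$. Hence $\E\log_+|\Phi(\zeta)|\le C$ in all three cases.

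On $\cE$ the function $\Phi$ is holomorphic in $|\zeta|<1/r$, so $\log_+|\Phi|$ is subharmonic there. Bounding it by its Poisson integral over $|\zeta|=R_3$ shows that $\one_\cE\sup_{|\zeta|\le R_2}|\Phi|$ is tight.

Near the origin the three functions equal $G_{kk}$, $G_{kk}G^k_{ll}$ and $G_{kk}/G'_{kk}$. We have $G_{kk}=1+\sum_{p\ge1}[A^p]_{kk}\zeta^p$. Proposition \ref{moment}, with the pair $(1,K\sigma_*)$, shows that $[A^p]_{kk}\to0$ in $L^2$ for each fixed $p\ge1$. The same holds for the diagonal entries of powers of $A^k$ and $A'$. So each fixed Taylor coefficient of $\Phi-1$ tends to zero in probability. On $\cE$, Cauchy's estimates at radius $R_2$ control the tail of the series on $|\zeta|\le R_1$. This proves the first claim.

It follows that, on $\cE$ and outside an event of vanishing probability, $D'$ has no zero in $|\zeta|\le R_1$. Thus
$$
\PP(\cE\setminus\cE')\le\PP\big(r\le\rho(A')\le1/R_1\big)+o(1).
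$$
Let $R_1\uparrow1/r$. Since $r$ is not an atom of the limit law, $\PP(\cE\setminus\cE')\to0$. The second claim follows because $\PP(\cE')=\PP(\cE)$.
\end{proof}

\subsection{An approximate supersolution}
Let $z$ be uniform on the circle $|z|=R$, independently of everything else. From now on all determinants and resolvents are evaluated at $z$. The determinants are almost surely nonzero there.

Put $Y^I=G^I\one_{[n]\setminus I}$. Thus $Y^I_v=0$ for $v\in I$, and $Y^I_v=1+z\,a_v\cdot Y^I$ otherwise. If $k\notin I$ and $J=I\cup\{k\}$, then $(1-zA^J)(Y^I-Y^J)=Y^I_ke_k$. Together with \eqref{ratio}, this gives
\begin{equation}\label{cavity}
Y^I=Y^J+Y^I_k\,G^Je_k,\qquad Y^I_k=\frac{D^J}{D^I}\,\big(1+z\,a_k\cdot Y^J\big).
\end{equation}
Define
\begin{gather*}
W_k=1+R^2\|Y^k\|_k^2,\qquad \xi_k=\frac{|1+z\,a_k\cdot Y^k|^2}{W_k},\qquad \gamma_k=\min(1,|G_{kk}|^2),\\
h_k=R\|G^ke_k\|_k,\qquad\Theta_k=h_k|G_{kk}|\sqrt{\xi_k}.
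\end{gather*}
The variable $W_k$ does not involve $a_k$. By Lemma \ref{linear}, the average of $\xi_k$ over $a_k$ is $1$, and $\E\xi_k^4+\E\log^2\xi_k\le C$.

Taking $I=\emptyset$ in \eqref{cavity} gives $|Y_l|^2=|G_{ll}|^2\xi_lW_l$ and $R\|Y\|_k\le(1+\Theta_k)\sqrt{W_k}$. Therefore
\begin{equation}\label{super}
(1+\Theta_k)^2\,W_k\ge R^2\sum_ls_{kl}\,\gamma_l\,\xi_l\,W_l .
\end{equation}
Without the random corrections, this would read $W\ge R^2SW$ and would contradict $R\varrho>1$. The next two lemmas control the corrections.

\begin{lemma}\label{errors}
We have $\E\one_\cE\log(1+\Theta_k)\to0$ and $\E\one_\cE\log(1/\gamma_k)\to0$.
\end{lemma}

\begin{proof}
By \eqref{ratio} and Lemma \ref{linear}, $\log_+\big(|G_{kk}|(1+h_k^2)^{1/2}\big)$ is bounded in $L^2$. Hence so are $\log(1+\Theta_k)$ and $\log_+|G_{kk}|$.

On $\cE$, Lemma \ref{stability} gives $G_{kk}\to1$, so that $z\,a_k\cdot G^ke_k\to0$. Lemma \ref{linear} then gives $h_k\to0$ on $\cE$, and thus $\Theta_k\to0$ on $\cE$. Uniform integrability yields the first claim, and also $\E\one_\cE\log_+|G_{kk}|\to0$.

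On $\cE$ the function $G_{kk}$ is holomorphic in $|\zeta|<1/r$ and equals $1$ at the origin. By Jensen's formula, the average of $\log|G_{kk}|$ over $z$ is nonnegative. Hence $\E\one_\cE\log(1/\gamma_k)\le2\E\one_\cE\log_+|G_{kk}|\to0$.
\end{proof}

\begin{lemma}\label{decorrelation}
Fix a bounded Lipschitz map $\Psi$ from $\mathbb R$ to a real Hilbert space. Let $c_l$ be any deterministic real numbers, which may vary along the sequence, and put $X_l=(\xi_l-1)\Psi(\log W_l+c_l)$. Then
$$
\max_{k\ne l}\big|\E\one_\cE\langle X_k,X_l\rangle\big|\to0 .
$$
\end{lemma}

\begin{proof}
Let $J=\{k,l\}$. For $u,v\in J$ put
\begin{gather*}
H_{uv}=z\,a_u\cdot G^Je_v,\qquad h_{uv}=R\|G^Je_v\|_u,\\
\widetilde y_u=1+z\,a_u\cdot Y^J,\qquad \widetilde W_u=1+R^2\|Y^J\|_u^2,\qquad \iota_{uv}=h_{uv}\big(\widetilde W_v/\widetilde W_u\big)^{1/2}.
\end{gather*}

\textbf{One of the two influences is small.}
The rank-two determinant formula gives $D/D^J=(1-H_{kk})(1-H_{ll})-H_{kl}H_{lk}$. By \eqref{ratio} and Lemma \ref{stability},
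$$
H_{kl}H_{lk}=\frac{D^kD^l}{(D^J)^2}-\frac D{D^J}\to0\quad\text{on }\cE .
$$
Lemma \ref{linear} then gives $\iota_{kl}\iota_{lk}=h_{kl}h_{lk}\to0$ on $\cE$. The event $\mathcal B=\{\iota_{lk}\le\iota_{kl}\}$ involves neither $a_k$ nor $a_l$, and $\iota_{lk}\to0$ on $\cE\cap\mathcal B$.

\textbf{Removing row $k$ from $X_l$.}
By \eqref{cavity} with $I=\{l\}$, we have $Y^l_k=(D^J/D^l)\widetilde y_k$ and
$$
\big|W_l^{1/2}-\widetilde W_l^{1/2}\big|\le h_{lk}|Y^l_k|,\qquad\big|1+z\,a_l\cdot Y^l-\widetilde y_l\big|=|H_{lk}||Y^l_k| .
$$
Here $D^J/D^l\to1$ on $\cE$, the ratios $|\widetilde y_u|^2/\widetilde W_u$ are tight, and $|H_{lk}|$ is at most a tight multiple of $h_{lk}$. So on $\cE$ both right sides, divided by $\widetilde W_l^{1/2}$, are at most tight multiples of $\iota_{lk}$. It follows that $X_l-\widetilde X_l\to0$ on $\cE\cap\mathcal B$, where
$$
\widetilde X_l=\big(|\widetilde y_l|^2/\widetilde W_l-1\big)\,\Psi(\log\widetilde W_l+c_l).
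$$

\textbf{Averaging over row $k$.}
The norms of $X_k$, $X_l$ and $\widetilde X_l$ are bounded in $L^4$. With $\cE'$ as in Lemma \ref{stability}, we therefore have
$$
\E\one_{\cE\cap\mathcal B}\langle X_k,X_l\rangle=\E\one_{\cE'\cap\mathcal B}\langle X_k,\widetilde X_l\rangle+o(1).
$$
None of $\cE'$, $\mathcal B$, $\widetilde X_l$ and $W_k$ involves $a_k$, while $\xi_k-1$ has average zero over $a_k$. So the expectation on the right vanishes. On $\mathcal B^c$ the same argument applies with $k$ and $l$ exchanged.
\end{proof}

\subsection{Testing against a stationary chain}

\begin{proof}[Proof of Theorem \ref{lower}]
\textbf{Step 1: the chain.}
Let $\lambda=\rho(S)$, so that $\lambda\to\varrho_0^2>0$. By the Perron--Frobenius theorem, $S$ has an irreducible principal submatrix with spectral radius $\lambda$ and a positive right eigenvector $(u_k)$ for $\lambda$. From now on indices run over this submatrix. The matrix $P_{kl}=s_{kl}u_l/(\lambda u_k)$ is stochastic. Let $\pi$ be its stationary law. Stationarity gives
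$$
\sum_{k,l}\pi_kP_{kl}\log(P_{kl}/s_{kl})=\log(1/\lambda),
$$
where terms with $s_{kl}=0$ are omitted. When $P_{kl}\ge\sigma_*$, the logarithm is at least $\log(1/\sigma_*)$. The other terms add up to at least $-1$, because $P\log(P/s)\ge-s$ and $\sigma=1$. Hence
\begin{equation}\label{spread}
\sum_{k,l}\pi_kP_{kl}^2\le\sigma_*+\frac{1+\log(1/\lambda)}{\log(1/\sigma_*)}\to0 .
\end{equation}

For a random array $f=(f_{kl})$ write $\mathbf M[f]=\E\one_\cE\sum_{k,l}\pi_kP_{kl}f_{kl}$. Put
$$
U_l=W_l/u_l,\qquad T_k=\sum_lP_{kl}\gamma_l\xi_lU_l,\qquad\Lambda_{kl}=\log(U_l/T_k).
$$
Almost surely $T_k>0$, and by definition
\begin{equation}\label{normal}
\sum_lP_{kl}\gamma_l\xi_le^{\Lambda_{kl}}=1 .
\end{equation}
Inequality \eqref{super} implies $(1+\Theta_k)^2U_k\ge R^2\lambda T_k$. By stationarity, $\sum_{k,l}\pi_kP_{kl}\Lambda_{kl}=\sum_k\pi_k\log(U_k/T_k)$. So Lemma \ref{errors} gives
\begin{equation}\label{positive}
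\liminf\mathbf M[\Lambda]\ge\epsilon\log(R^2\varrho_0^2)>0 .
\end{equation}
We now show that $\limsup\mathbf M[\Lambda]\le0$.

\textbf{Step 2: large values of $\Lambda$.}
We have $\Lambda_{kl}\le\Lambda'_{kl}+\log(1/\gamma_l)$, where
$$
\Lambda'_{kl}=\log_+\big(\gamma_l\xi_le^{\Lambda_{kl}}\big)+|\log\xi_l| .
$$
By \eqref{normal} and Lemma \ref{linear}, $\mathbf M[(\Lambda')^2]\le C$. For a fixed $L\ge1$,
$$
(\Lambda_{kl}+1)\one_{\Lambda_{kl}>L}\le4\Lambda'_{kl}\one_{\Lambda'_{kl}>L/2}+4\log(1/\gamma_l).
$$
Lemma \ref{errors} therefore gives
\begin{equation}\label{largevalues}
\limsup\mathbf M\big[(\Lambda+1)\one_{\Lambda>L}\big]\le C/L .
\end{equation}

\textbf{Step 3: bounded values of $\Lambda$.}
Let $\chi$ equal $1$ on $(-\infty,L]$ and $0$ on $[L+1,\infty)$, and be linear in between. Put $\psi(x)=e^x\chi(x)$, $t_k=\lceil\log T_k\rceil$ and
$$
q_{kl}=e^{\Lambda_{kl}}\chi(\log U_l-t_k)=\frac{e^{t_k}}{T_k}\,\psi(\log U_l-t_k).
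$$
Then $0\le q_{kl}\le e^{L+2}$, and $q_{kl}=e^{\Lambda_{kl}}$ whenever $\Lambda_{kl}\le L$. Consequently
\begin{equation}\label{pointwise}
\Lambda_{kl}\le q_{kl}-1+(\Lambda_{kl}+1)\one_{\Lambda_{kl}>L}.
\end{equation}
Split
$$
q_{kl}=q_{kl}\gamma_l\xi_l+q_{kl}(1-\gamma_l)\xi_l+q_{kl}(1-\xi_l).
$$
By \eqref{normal}, the first term contributes at most $\mathbf M[1]$ to $\mathbf M[q]$. The second contributes $o(1)$, since $\gamma_l\to1$ on $\cE$ and $\xi_l$ is bounded in $L^4$.

For the third term, the map $\Psi(x)=(\psi(x-t))_{t\in\mathbb Z}$ is bounded and Lipschitz from $\mathbb R$ to $\ell^2(\mathbb Z)$. Put $X_l=(\xi_l-1)\Psi(\log U_l)$. Reading off the coordinate $t_k$ gives
$$
\Big|\sum_lP_{kl}q_{kl}(1-\xi_l)\Big|\le e\,\Big\|\sum_lP_{kl}X_l\Big\| .
$$
Expand the square of the norm. Lemma \ref{decorrelation} controls the off-diagonal terms and \eqref{spread} the diagonal ones, so
$$
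\sum_k\pi_k\,\E\one_\cE\Big\|\sum_lP_{kl}X_l\Big\|^2\le C_L\sum_{k,l}\pi_kP_{kl}^2+o(1)\to0 .
$$
Thus $\limsup\mathbf M[q-1]\le0$.

Together with \eqref{largevalues} and \eqref{pointwise}, this gives $\limsup\mathbf M[\Lambda]\le C/L$. For large $L$ this contradicts \eqref{positive}.
\end{proof}

\appendix
\section{Examples showing sharpness}

We write $\Gamma_d$ for a sum of $d$ independent exponential variables of mean one. The first example refines \cite[Theorem A.1]{Han}.

\begin{example}\label{exblocks}(Ginibre blocks)
Fix $a>0$ and let $d\to\infty$. Let $A$ be block diagonal, with $\lceil e^{ad}\rceil$ blocks of size $d$ whose entries are independent $\mathcal N_{\mathbb C}(0,1/d)$ variables. The profile is symmetric and stochastic, and $\sigma_*^2\log n\to a$. We claim that $\rho(A)$ converges in probability to the root $y_a>1$ of $y^2-1-2\log y=a$.

The upper bound follows from \eqref{gausstail}. By Kostlan's theorem \cite{Kostlan}, the squared moduli of the eigenvalues of one block are distributed, as a set, like independent variables $\Gamma_1/d,\dots,\Gamma_d/d$. By Cram\'er's theorem, a block therefore has spectral radius at least $y>1$ with probability at least $e^{-d(y^2-1-2\log y)-o(d)}$. Independence of the blocks gives the lower bound. So \eqref{gausstail} locates $\rho(A)$ exactly, and condition (1) of Corollary \ref{convergence} is sharp.
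\end{example}

The remaining examples are \emph{cycles of layers}, like the product model in \cite[Theorem 1.8]{Han} but with unequal sizes. The indices are divided into $L$ layers of sizes $n_1,\dots,n_L$. We put $s_{ij}=1/d$ if $j$ lies in the layer that cyclically follows the layer of $i$, and $s_{ij}=0$ otherwise.

The $L$-th power of a matrix with this pattern is block diagonal. Its blocks are the cyclic products of the $L$ transition blocks, and they all have the same spectral radius. In particular $\rho(S)^L=\prod_t(n_t/d)$.

\begin{Proposition}\label{bottleneck}(Bottlenecks)
Let $n\to\infty$, and let $d,L$ be integers with $\log n\le d\le\sqrt n$ and $2\le L\le\lceil\log d\rceil$. Let $S$ consist of $\lfloor n/(Ld)\rfloor$ disjoint cycles of $L$ layers with sizes $1,d,\dots,d$, padded with zeros. Let the entries of $A$ be $\mathcal N_{\mathbb C}(0,s_{ij})$. Then $\sigma=1$, $\sigma_*^2=1/d$, $\varrho=d^{-1/(2L)}$, and with probability tending to one,
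$$
\rho(A)\ge\varrho\,\big(\tfrac18\log n\big)^{1/(2L)}.
$$
\end{Proposition}

\begin{proof}
In one cycle, the product of the transition blocks starting from the single vertex is a scalar. Multiply the blocks from left to right and use Gaussian rotation invariance. The squared modulus of this scalar then has the law of $d^{-1}\Gamma_1\Pi$, where $\Pi$ is independent of $\Gamma_1$ and is a product of $L-1$ independent copies of $\Gamma_d/d$.

The variable $\Pi$ has mean one and variance $(1+1/d)^{L-1}-1\to0$. So for large $n$, the event $\{\Gamma_1\ge\frac14\log n,\ \Pi\ge\frac12\}$ has probability at least $\frac12n^{-1/4}$. There are at least $n^{1/3}$ independent cycles, so with probability tending to one the event occurs in one of them.
\end{proof}

For $L=\lceil\log d\rceil$ we have $\varrho\ge e^{-1/2}$, and the proposition gives $\rho(A)-\varrho\ge c\log\log n/\log d$. This matches \eqref{loglog}. It also shows that convergence to $\varrho$ can fail when $d$ is any fixed power of $\log n$ in the stated range, even though all row and column sums are at most one. Thus condition (2) of Corollary \ref{convergence} is sharp.

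For $L=2$ the profile is symmetric, and the proposition gives $\rho(A)-\varrho\ge c(\log n/d)^{1/4}$. This matches \eqref{symm}.

\begin{example}\label{exsigns}(Random signs)
Take one cycle of $L=d$ layers with sizes $1,2,1,d,\dots,d$, and let the nonzero entries be independent uniform signs divided by $\sqrt d$. Then $n\sim d^2$, $\sigma=1$, $\sigma_*^2=1/d$ and $\rho(S)=(2d^{-3})^{1/d}\to1$. The product of the first two transition blocks is $d^{-1}$ times a sum of two independent signs. It vanishes with probability $1/2$, and in that case $\rho(A)=0$. Hence Theorem \ref{lower} and Corollary \ref{convergence}(2) fail without \eqref{smallball}.
\end{example}

\end{document}
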